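\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\RR}{\mathbb R}
\newcommand{\Sphere}{\mathbb S}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\LL}{\mathcal L_{k,p}}
\newcommand{\cA}{\mathcal A}
\newcommand{\dd}{\,\mathrm d}
\title{An Energy Construction of Exterior Potentials\\
for a Gradient-Weighted Hessian Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Wang and Yang on the exterior
Dirichlet problem for a gradient-weighted $k$-Hessian operator. It provides,
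for $p$ near one, a smooth potential without critical points outside any
strictly star-shaped, strictly $k$-convex domain, together with uniqueness,
asymptotics at infinity and a boundary gradient limit. As in their work, the
levels are found by perturbing an inverse curvature flow. We invert the
linearized operator by the Lax--Milgram lemma, with a bound independent of
$p$. A contraction argument then starts from the flow itself, and no
asymptotic expansion is needed.
\end{abstract}

\section{Introduction and main result}

Minkowski inequalities can be derived from the level sets of an exterior
potential. Agostiniani, Fogagnolo and Mazzieri \cite{AFM} did this for the
mean curvature, using $p$-capacitary potentials with $p$ tending to one.
Wang and Yang \cite{WY2} extended the method to higher curvatures and
recovered the inequalities of Guan and Li \cite{GuanLi}. Their argument needs
a potential whose levels keep a curvature condition all the way to infinity.
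They constructed one in \cite{WY1} by solving a singular perturbation
problem. We show that this problem can be solved with a single energy
estimate.

Let $\Omega\subset\RR^n$ be a bounded domain and
$E=\RR^n\setminus\overline\Omega$. Denote by $\sigma_j$ the elementary
symmetric functions of the eigenvalues of a symmetric matrix, with
$\sigma_0=1$. The Newton tensors are $T_{-1}=0$ and
$T_j(A)=\sigma_j(A)I-AT_{j-1}(A)$ for $j\ge0$. In any dimension, $\Gamma_k$
is the cone where $\sigma_1,\dots,\sigma_k$ are positive. The problem is
\begin{equation}\label{eq:exterior}
 \LL u:=\Div\bigl(|Du|^{p-k-1}T_{k-1}(D^2u)Du\bigr)=0\ \text{ in }E,
 \qquad u|_{\partial\Omega}=1,\qquad \lim_{|x|\to\infty}u(x)=0 .
\end{equation}
It contains the $p$-Laplace equation ($k=1$) and the homogeneous $k$-Hessian
equation ($p=k+1$). The exterior problem for the latter was treated by Xiao
\cite{Xiao} and by Ma and Zhang \cite{MaZhang}.

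Where $Du\ne0$, put
\[
 \nu=-\frac{Du}{|Du|},\qquad
 P=I+\Bigl(\sqrt{(p-1)/k}-1\Bigr)\nu\otimes\nu,\qquad
 M[u]=-P\,D^2u\,P .
\]
A continuous function \emph{passes the branch tests} if the following holds
whenever a smooth $\phi$ touches it at a point of $E$ where $D\phi\ne0$. At
that point $M[\phi]\notin\Gamma_k$ if the contact is from above, and
$M[\phi]\in\overline\Gamma_k$ if it is from below.

Levels are oriented by $\nu$. Their shape operator $h=D\nu$ is positive on
spheres, and $H_j=\sigma_j(h)/\binom{n-1}{j}$. A hypersurface is
\emph{strictly $k$-convex} if $h\in\Gamma_k$. It is \emph{strictly
star-shaped} if it is a smooth radial graph about some point, which we take
as the origin. A domain has either property when its boundary does, and we
write $\partial\Omega=\{r_\Omega(\omega)\omega:\omega\in\Sphere^{n-1}\}$.
Finally, $\alpha_p=(n-k-p+1)/(p-1)$.

\begin{theorem}[{Wang--Yang \cite[Theorem~1.1]{WY1}}]\label{thm:main}
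Suppose that $n\ge3$, $1\le k\le n-2$, and that the bounded smooth domain
$\Omega$ is strictly star-shaped and strictly $k$-convex. Then there is
$\varepsilon_0=\varepsilon_0(\Omega,n,k)\in(0,n-k-1)$ such that for each
$p\in(1,1+\varepsilon_0)$ problem \eqref{eq:exterior} has a solution $u_p$
satisfying:
\begin{enumerate}[label=\textup{(P\arabic*)},leftmargin=*]
\item $u_p\in C^\infty(\overline E)$, and $0<u_p<1$ in $E$.
\item On $\overline E$ we have $Du_p\ne0$, $\LL u_p=0$ classically, and
$M[u_p]\in\partial\Gamma_k$ in dimension $n$.
\item For $0<c\le1$ the level $\{u_p=c\}$ is smooth, strictly star-shaped
and strictly $k$-convex. In particular $\sigma_{k-1}(h)>0$ on it.
\item With $z=-u_p$, the field $|Dz|^{p-k-1}T_{k-1}(D^2z)Dz$ is smooth in
$E$, and its classical and distributional divergences vanish.
\item There is $\mathsf a_p>0$ such that, uniformly in direction as
$|x|\to\infty$,
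\[
 D^j\bigl(u_p(x)-\mathsf a_p|x|^{-\alpha_p}\bigr)=o(|x|^{-\alpha_p-j}),
 \qquad j=0,1,2 .
\]
\end{enumerate}
No other positive continuous function on $\overline E$ takes the data in
\eqref{eq:exterior} and passes the branch tests. For each ball
$B_R(x_0)\subset\Omega$ we have $(R/|x-x_0|)^{\alpha_p}\le u_p(x)$ on
$\overline E$. Moreover, as $p\downarrow1$,
\begin{equation}\label{eq:limit}
 (p-1)|Du_p|\longrightarrow k\frac{\sigma_k(h)}{\sigma_{k-1}(h)}
 =(n-k)\frac{H_k}{H_{k-1}}\qquad\text{uniformly on }\partial\Omega .
\end{equation}
\end{theorem}

For $k=1$, a logarithmic substitution links $p$-harmonic functions to
inverse mean curvature flow, as R.~Moser \cite{RMoser} showed. For general
$k$ the limiting flow has speed $H_{k-1}/H_k$ and is covered by the theory of
Gerhardt \cite{Gerhardt} and Urbas \cite{Urbas}. Wang and Yang write the
levels as radial graphs and linearize along this flow. They bound the inverse
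in H\"older spaces by $C(p-1)^{-6}$, using barriers, rescaled Schauder
estimates, an explicit Green kernel and subordination to the heat semigroup.
To offset the loss they solve twelve parabolic corrector equations.

We use the same flow but measure regularity by angular Sobolev norms. With
$\delta=1/\alpha_p$, the linear operator is
$\delta\partial_t^2-\partial_t+\cA$, where $\cA$ is elliptic on the sphere.
It is coercive for a suitable weight in $t$, so its inverse is bounded
independently of $\delta$. Passing to pointwise bounds costs only
$\delta^{-1/2}$, while the flow already solves the equation up to
$O(\delta)$. The correctors, the Green kernel and all $p$-uniform Schauder
estimates are therefore unnecessary. Our pointwise distance from the flow is
$O(\delta^{1/2})$, against $O(\delta)$ in \cite[Proposition~4.1]{WY1}, which
is enough for every assertion of the theorem.

The radial graph formulation, the flux identity and the comparison with
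powers of a solution are taken from \cite{WY1}. The normalization of
$\log u$ by $\alpha_p$ and a conformal form of \eqref{eq:level} appear in
\cite{WY2}. We prove all that we use from these papers. Energy estimates for
elliptic regularizations go back to Lions \cite{Lions} and to Kohn and
Nirenberg \cite{KN}, and \eqref{eq:product} is an elementary variant of the
product inequalities of J.~Moser \cite{JMoser}. Apart from standard algebra
and elliptic theory, the only result we quote is the convergence theorem for
the flow, on which \cite{WY1} also relies.

Section~\ref{sec:prelim} contains the comparison principle, the radial
equation and the reference flow. The energy estimate is proved in
Section~\ref{sec:linear} and applied to the nonlinear equation in
Section~\ref{sec:nonlinear}. Section~\ref{sec:proof} completes the proof of
Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

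Throughout, $1<p<n-k$ and
\[
 \delta=\frac1{\alpha_p},\qquad
 F=\frac{H_k}{H_{k-1}}=\frac k{n-k}\,\frac{\sigma_k}{\sigma_{k-1}} .
\]
Thus $\delta\downarrow0$ as $p\downarrow1$. Constants denoted by $C$ depend
only on $\Omega$, $n$ and $k$.

\subsection{The level-set equation and comparison}

In this subsection we express the equation through the geometry of the
levels. We then show that strict $k$-convexity of the levels implies both the
branch condition and uniqueness.

As a set of symmetric matrices, $\Gamma_k$ is the component of
$\{\sigma_k>0\}$ containing $I$. It and its closure are stable under adding a
positive semidefinite matrix \cite[\S1]{CNS}. The tensor $T_{j-1}(A)$ is the
derivative of $\sigma_j$ at $A$, we have
$\operatorname{tr}(AT_{j-1}(A))=j\sigma_j(A)$, and $T_{j-1}(D^2z)$ has zero
divergence \cite{Reilly}. Diagonalizing $B$ and summing principal minors
gives
\begin{equation}\label{eq:block}
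 \sigma_j\begin{pmatrix}B&b\\ b^{\mathsf T}&c\end{pmatrix}
 =\sigma_j(B)+c\,\sigma_{j-1}(B)-T_{j-2}(B)(b,b).
\end{equation}

\begin{lemma}[Level-set equation]\label{lem:level}
Let $u$ be smooth and positive with $Du\ne0$, and let $z=-u$. Then
\begin{equation}\label{eq:flux}
 (-1)^k\LL u=\Div\bigl(|Dz|^{p-k-1}T_{k-1}(D^2z)Dz\bigr)
 =k|Du|^{p-k-1}\sigma_k(M[u]).
\end{equation}
Suppose also that the levels are strictly $k$-convex. Write
$u=e^{-t/\delta}$ and $\psi=\log|Dt|$, and let $D^\top$ be the gradient along
the levels. Then $\LL u=0$ if and only if
\begin{equation}\label{eq:level}
 |Dt|-F(h)=\delta\left[F(h)+D_\nu\psi
 -\frac{T_{k-2}(h)(D^\top\psi,D^\top\psi)}{\sigma_{k-1}(h)}\right].
\end{equation}
\end{lemma}

\begin{proof}
The first equality in \eqref{eq:flux} is homogeneity. Let $A=D^2z$ have
blocks $B,b,c$ in an orthonormal frame ending with $\nu$. Since
$D|Dz|=A\nu$, the divergence is $|Dz|^{p-k-1}$ times
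\[
 k\sigma_k(A)+(p-k-1)\,AT_{k-1}(A)\nu\cdot\nu .
\]
Now $AT_{k-1}(A)=\sigma_k(A)I-T_k(A)$, and
$T_k(A)\nu\cdot\nu=\partial_c\sigma_{k+1}(A)=\sigma_k(B)$. By
\eqref{eq:block} the last display therefore equals
\begin{equation}\label{eq:bracket}
 k\sigma_k(B)+(p-1)\bigl[c\,\sigma_{k-1}(B)-T_{k-2}(B)(b,b)\bigr].
\end{equation}
This is $k\sigma_k(M[u])$, because $M[u]=PAP$ has blocks $B$,
$\sqrt{(p-1)/k}\,b$ and $(p-1)c/k$.

For $u=e^{-t/\delta}$ we have
$A/|Dz|=(D^2t-\delta^{-1}Dt\otimes Dt)/|Dt|$, whose blocks are $h$,
$D^\top\psi$ and $D_\nu\psi-|Dt|/\delta$. Dividing \eqref{eq:bracket} by
$(p-1)|Dz|^k\sigma_{k-1}(h)$ and using $(n-k)/(p-1)=1+1/\delta$ gives
\eqref{eq:level}.
\end{proof}

\begin{proposition}[Power comparison]\label{prop:comparison}
Let $u\in C^\infty(\overline E)$ be a positive solution of $\LL u=0$ that
tends to zero at infinity, has $Du\ne0$ on $\overline E$, and has strictly
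$k$-convex levels. Then $M[u]\in\partial\Gamma_k$, and $u$ passes the branch
tests. Let $\widetilde u\in C(\overline E)$ take the data in
\eqref{eq:exterior} and pass the branch tests. If $u\le1$ on
$\partial\Omega$, then $u\le\widetilde u$. If $u=1$ on $\partial\Omega$, then
$u=\widetilde u$.
\end{proposition}

\begin{proof}
Fix a point and put $M_\tau=M[u]+\tau\,\nu\otimes\nu$. Its tangential block
is $B=|Du|h\in\Gamma_k$, and
$\sigma_j(M_\tau)=\sigma_j(M[u])+\tau\sigma_{j-1}(B)$. Hence
$M_\tau\in\Gamma_k$ for large $\tau$. Also $\sigma_k(M[u])=0$ by
\eqref{eq:flux}, so $\sigma_k(M_\tau)$ has the sign of $\tau$. By
connectedness,
\begin{equation}\label{eq:ray}
 M_\tau\in\Gamma_k\quad(\tau>0),\qquad M_0\in\partial\Gamma_k,\qquad
 M_\tau\notin\overline\Gamma_k\quad(\tau<0).
\end{equation}
At a contact point, $M[\phi]\le M[u]$ if $\phi$ touches $u$ from above, and
$M[\phi]\ge M[u]$ if it touches from below. Thus $u$ passes both tests.

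For $\gamma>0$ the chain rule gives $M[u^\gamma]=\gamma u^{\gamma-1}M_\tau$
with $\tau=(1-\gamma)(p-1)|Du|^2/(ku)$. Suppose that $u\le1$ on
$\partial\Omega$ and $\gamma>1$. If $u^\gamma-\widetilde u$ were positive
somewhere, it would have a maximum in $E$. Then $u^\gamma$ minus a constant
would touch $\widetilde u$ from below, which \eqref{eq:ray} forbids. Letting
$\gamma\downarrow1$ gives $u\le\widetilde u$. If $u=1$ on $\partial\Omega$
and $\gamma<1$, a positive maximum of $\widetilde u-u^\gamma$ gives in the
same way a forbidden test from above. Hence also $\widetilde u\le u$.
\end{proof}

\subsection{The radial equation and the reference flow}

In this subsection we transfer \eqref{eq:level} to the half-cylinder and
linearize it along the solution for $\delta=0$.

Let $\Sphere=\Sphere^{n-1}$, with round connection $\nabla$ and Laplacian
$\Delta$, and let $Z=\Sphere\times[0,\infty)$. We parametrize the levels of
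$t$ by
\begin{equation}\label{eq:param}
 x(\omega,t)=r\omega,\qquad r=e^{t+v(\omega,t)} .
\end{equation}
The \emph{jet} of $v$ is $Jv=(v_t,\nabla v,\nabla^2v,\nabla v_t)$. It
determines
\[
 q=1+v_t,\qquad W=\sqrt{1+|\nabla v|^2},\qquad
 G=(I+\nabla v\otimes\nabla v)^{-1/2},\qquad
 \hat h=\frac{I-G\,\nabla^2v\,G}{W}.
\]
The radial graph at time $t$ has outer normal $\nu=(\omega-\nabla v)/W$. If
$(e_i)$ is an orthonormal frame on $\Sphere$, then the vectors
$\sum_jG_{ij}(e_j+\nabla_jv\,\omega)$ form an orthonormal frame on the graph,
in which $h=\hat h/r$. We call a jet \emph{admissible} if $q>0$ and
$\hat h\in\Gamma_k$. Admissible jets form an open set containing the zero
jets, and on it we define
\[
 \Theta=\frac W{F(\hat h)},\qquad \Phi=q-\frac{q^2}{\Theta}.
\]
Note that $\Theta$ depends only on $(\nabla v,\nabla^2v)$, that
\emph{$\Phi$ does not depend on $\nabla v_t$}, and that $\Theta(0)=1$ and
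$\Phi(0)=0$.

\begin{lemma}[Radial equation]\label{lem:radial}
There is a smooth function $\Psi$ on the admissible jets, independent of
$\delta$ and with $\Psi(0)=0$, for which the following holds. If $v$ is
smooth with admissible jets, then \eqref{eq:param} is a local diffeomorphism,
and $u=e^{-t/\delta}$ solves $\LL u=0$ if and only if
\begin{equation}\label{eq:radial}
 \delta v_{tt}+\Phi(Jv)+\delta\Psi(Jv)=0 .
\end{equation}
\end{lemma}

\begin{proof}
The map \eqref{eq:param} is a local diffeomorphism because $r_t=rq>0$. For
any function $\chi(\omega,t)$ we have $D\chi=\chi_tDt+r^{-1}\nabla\chi$.
Taking $\chi=\log r$ determines $Dt$, and we obtain
\begin{equation}\label{eq:chain}
 Dt=\frac{W}{rq}\,\nu,\qquad
 rD\chi=\frac{\chi_t}{q}(\omega-\nabla v)+\nabla\chi .
\end{equation}
In particular $rD_\nu\psi=W\psi_t/q-\nabla v\cdot\nabla\psi/W$, and
$rD^\top\psi=G\nabla\psi$ in the frame above. Since
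$\psi=\log W-\log q-t-v$,
\[
 \psi_t=-\frac{v_{tt}}q-q+\frac{\nabla v\cdot\nabla v_t}{W^2},\qquad
 \nabla\psi=\frac{(\nabla^2v)\nabla v}{W^2}-\frac{\nabla v_t}q-\nabla v .
\]
Thus $\nabla\psi$ is a function of $Jv$. Multiplying \eqref{eq:level} by
$rq^2/W$ gives \eqref{eq:radial} with
\[
 \Psi=q^2-\frac{q^2}\Theta
 +\frac{q\,\nabla v\cdot(q\nabla\psi-\nabla v_t)}{W^2}
 +\frac{q^2\,T_{k-2}(\hat h)(G\nabla\psi,G\nabla\psi)}{W\sigma_{k-1}(\hat h)},
\]
and this vanishes at the zero jet.
\end{proof}

The following theorem is due to Gerhardt \cite{Gerhardt} and Urbas
\cite{Urbas}. We state it in the form given by Ding and Li
\cite[Theorem~1.2, with $\alpha=0$ and $\beta=1$]{DingLi}.

\begin{theorem}[Inverse curvature flow]\label{thm:flow}
Let $\Gamma\subset\RR^{n-1}$ be an open convex symmetric cone containing the
positive cone. Let $F$ be a smooth, positive, symmetric, concave function on
$\Gamma$, homogeneous of degree one, with positive partial derivatives and
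$F(1,\dots,1)=1$. Assume that $F$ extends continuously by zero to
$\partial\Gamma$. Then the flow with outer normal speed $1/F$, starting from
a smooth radial graph with curvatures in $\Gamma$, exists smoothly for all
$t\ge0$ and consists of such graphs. After dilation by $e^{-t}$ it converges
exponentially in $C^\infty$ to a sphere centered at the origin.
\end{theorem}

The quotient $F=H_k/H_{k-1}$ is a standard example on $\Gamma_k$; see
\cite{GuanLi}, and \cite[\S2]{HS} for its concavity. Its vanishing on
$\partial\Gamma_k$ follows from the Maclaurin inequality $F\le H_k^{1/k}$.

Write the flow from $\partial\Omega$ in the form \eqref{eq:param}, with
$v=v^0$. The normal speed is $rq/W$, so the flow equation reads $q=\Theta$.
Hence
\[
 1+v^0_t=\Theta(Jv^0),\qquad \Phi(Jv^0)=0,\qquad v^0(\cdot,0)=\log r_\Omega .
\]
The angular derivatives of $v^0$ decay exponentially. Since $\Theta(0)=1$,
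the equation gives the same for the time derivatives. We may therefore fix
$\rho>0$ with
\begin{equation}\label{eq:decay}
 \|Jv^0(\cdot,t)\|_{C^{2n}(\Sphere)}+\|v^0_{tt}(\cdot,t)\|_{C^{2n}(\Sphere)}
 \le Ce^{-\rho t}.
\end{equation}
In particular the jets of $v^0$ lie in a compact set of admissible jets.

Differentiating $\Phi=q-q^2/\Theta$ where $q=\Theta$ gives
\[
 \Phi'(Jv^0)Jw=-w_t+\cA w,\qquad
 \cA w:=\Theta'(Jv^0)Jw=a^{ij}\nabla_{ij}w+\beta^i\nabla_iw .
\]
The matrix $a=F(\hat h)^{-2}\,GF'(\hat h)G$, evaluated at $Jv^0$, is positive
definite. By compactness $a\ge4\lambda I$ on $Z$ for some $\lambda>0$. At the
zero jet we have, to first order, $W=1$ and $\hat h=I-\nabla^2v$, so
$\Theta'(0)Jw=\Delta w/(n-1)$. By \eqref{eq:decay},
\begin{equation}\label{eq:coeff}
 \text{the coefficients of }\ \cA-\frac{\Delta}{n-1}\ \text{ are }\
 O(e^{-\rho t})\ \text{ in }C^{2n}(\Sphere).
\end{equation}

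\section{An energy estimate on the half-cylinder}\label{sec:linear}

In this section we solve the linearized equation with a bound independent of
$\delta$. Put
\[
 m=2n-1,\qquad \eta=\min\{\lambda,\rho/2\},
\]
and let $\|\cdot\|_j$ be the norm of $H^j=H^j(\Sphere)$. For a function or
tensor field $U$ on $\Sphere$ depending on $t\ge0$, define
\[
 \|U\|_Y^2=\int_0^\infty e^{2\eta t}\|U(t)\|_m^2\dd t,\qquad
 |U|_*=\sup_{t\ge0}e^{\eta t}\|U(t)\|_{C^{n-1}(\Sphere)} .
\]
Let $Y$ be the Hilbert space of functions with $\|f\|_Y<\infty$. Since
$m-(n-1)/2>n$, the Sobolev theorem gives $H^m\subset C^n(\Sphere)$.

\begin{lemma}[Uniform inverse]\label{lem:inverse}
For all sufficiently small $\delta>0$ there is a linear map
$f\mapsto w=\mathcal Sf$ from $Y$ to $H^2_{\rm loc}([0,\infty);H^m)$ such
that
\[
 \delta w_{tt}-w_t+\cA w=f,\qquad w(\cdot,0)=0,\qquad
 Jw\in C^{0,1/2}_{\rm loc}(Z),
\]
and
\begin{align}
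 \|(w_t,\nabla w,\nabla^2w)\|_Y&\le C\|f\|_Y,\label{eq:uniform}\\
 \|Jw\|_Y+|Jw|_*&\le C\delta^{-1/2}\|f\|_Y .\label{eq:half}
\end{align}
\end{lemma}

\begin{proof}
We first work modulo functions of $t$ alone. Set
$\ip w\phi=\int_\Sphere\Delta^nw\,\Delta^n\phi$, which extends to a bounded
pairing between $H^m$ and $H^{m+2}$. If $w$ has zero mean and
$\zeta=\Delta^nw$, then $\|\zeta\|_0$ and $\|\nabla\zeta\|_0$ are equivalent
to $\|w\|_{m+1}$ and $\|w\|_{m+2}$. Moreover
$\|\zeta\|_0\le\|\nabla\zeta\|_0$ by the Poincar\'e inequality. Integration
by parts gives
\[
 -\ip{\cA w}w=\int_\Sphere a^{ij}\nabla_i\zeta\nabla_j\zeta
 +\int_\Sphere\zeta\,(\nabla_ja^{ij}-\beta^i)\nabla_i\zeta
 -\int_\Sphere\zeta\,[\Delta^n,\cA]w .
\]
The commutator equals $[\Delta^n,\cA-\Delta/(n-1)]$ and has order at most
$m+2$. By \eqref{eq:coeff} the last two integrals are bounded by
$Ce^{-\rho t}\|\zeta\|_0\|\nabla\zeta\|_0$. Hence, for a constant $\Lambda$
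independent of $\delta$,
\begin{equation}\label{eq:garding}
 -\ip{\cA w}w\ge3\lambda\|\nabla\zeta\|_0^2-\Lambda e^{-\rho t}\|\zeta\|_0^2 .
\end{equation}

The negative term is absorbed by the weight
\[
 \mu(t)=\exp\bigl(2\eta t+2\Lambda\rho^{-1}e^{-\rho t}\bigr),\qquad
 \tfrac12\mu'=(\eta-\Lambda e^{-\rho t})\mu,\qquad |\mu''|\le C\mu ,
\]
which is comparable to $e^{2\eta t}$. Let $X$ be the Hilbert space of
functions $w$ that have zero mean for each $t$, vanish at $t=0$, and satisfy
\[
 \|w\|_X^2:=\int_0^\infty\mu\,
 \bigl(\delta\|\zeta_t\|_0^2+\|\nabla\zeta\|_0^2\bigr)\dd t<\infty .
\]
For fixed $\delta$ the bilinear form
\[
 \mathcal B(w,\phi)=\int_0^\infty
 \bigl(\delta\ip{w_t}{(\mu\phi)_t}+\mu\ip{w_t-\cA w}\phi\bigr)\dd t
\]
is bounded on $X$. In $\mathcal B(w,w)$ we integrate the term
$(\delta\mu'+\mu)\ip{w_t}w$ by parts. There are no boundary terms, since
$w(\cdot,0)=0$ and $\mu\|\zeta\|_0^2$ is integrable. By \eqref{eq:garding},
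\begin{align*}
 \mathcal B(w,w)
 &=\int_0^\infty\Bigl(\delta\mu\|\zeta_t\|_0^2
 -\tfrac12(\delta\mu''+\mu')\|\zeta\|_0^2-\mu\ip{\cA w}w\Bigr)\dd t\\
 &\ge\int_0^\infty\mu\Bigl(\delta\|\zeta_t\|_0^2
 +3\lambda\|\nabla\zeta\|_0^2-(\eta+C\delta)\|\zeta\|_0^2\Bigr)\dd t
 \ \ge\ \min\{1,\lambda\}\|w\|_X^2
\end{align*}
as soon as $C\delta\le\lambda$. The Lax--Milgram lemma gives a unique
$w\in X$ with $\mathcal B(w,\phi)=-\int_0^\infty\mu\ip f\phi\dd t$ for all
$\phi\in X$. Taking $\phi=w$ yields $\|w\|_X\le C\|f\|_Y$, and so
\begin{equation}\label{eq:angular}
 \|\nabla w\|_Y+\|\nabla^2w\|_Y+\delta^{1/2}\|\nabla w_t\|_Y\le C\|f\|_Y .
\end{equation}

Next we restore the mean and estimate the time derivatives. Put
$g=f-\cA w$, so that $\|g\|_Y\le C\|f\|_Y$, and let $\bar g(t)$ be its mean.
Testing with nonconstant spherical harmonics times functions in
$C_c^\infty(0,\infty)$ shows that $\delta w_{tt}-w_t=g-\bar g$. For any
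$g\in Y$, the equation $\delta y_t-y=g$ has exactly one solution in $Y$,
namely
\[
 y=\mathcal Kg,\qquad
 \mathcal Kg(t)=-\frac1\delta\int_0^\infty e^{-s/\delta}g(t+s)\dd s .
\]
Indeed, $\|g(\cdot+s)\|_Y\le\|g\|_Y$ for $s\ge0$ gives
$\|\mathcal Kg\|_Y\le\|g\|_Y$, and nonzero homogeneous solutions grow like
$e^{t/\delta}$. Thus $w_t=\mathcal K(g-\bar g)$. Replace $w$ by
$w+\int_0^t\mathcal K\bar g(s)\dd s$. This changes neither the initial value
nor $\nabla w$ and $\cA w$, and now $w_t=\mathcal Kg$. Consequently
$\delta w_{tt}-w_t+\cA w=f$ and
\begin{equation}\label{eq:time}
 \|w_t\|_Y+\delta\|w_{tt}\|_Y\le3\|g\|_Y\le C\|f\|_Y .
\end{equation}
Estimates \eqref{eq:angular} and \eqref{eq:time} contain \eqref{eq:uniform}
and the bound for $\|Jw\|_Y$.

Finally let $y=(w_t,\nabla w)$. The same estimates give
$\|y\|_Y\le C\|f\|_Y$ and $\|y_t\|_Y\le C\delta^{-1}\|f\|_Y$, so
\[
 e^{2\eta t}\|y(t)\|_m^2\le2e^{2\eta t}\int_t^\infty\|y\|_m\|y_t\|_m\dd s
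 \le2\|y\|_Y\|y_t\|_Y\le C\delta^{-1}\|f\|_Y^2 .
\]
Since $Jw$ consists of $y$ and $\nabla y$, and $H^m\subset C^n(\Sphere)$,
this proves \eqref{eq:half}. Also $y_t\in L^2([0,\infty);H^m)$, so $y$ is
$\frac12$-H\"older continuous in $t$ with values in $C^2(\Sphere)$. Hence
$Jw\in C^{0,1/2}_{\rm loc}(Z)$.
\end{proof}

\section{Solution of the radial equation}\label{sec:nonlinear}

In this section we solve \eqref{eq:radial} by a contraction in $Y$ whose
Lipschitz constant is $O(\delta^{1/2})$.

\begin{proposition}[Exact solution near the flow]\label{prop:solution}
For all sufficiently small $\delta>0$, equation \eqref{eq:radial} has a
solution $v\in C^\infty(Z)$ with $v(\cdot,0)=\log r_\Omega$. Its jets lie in
a compact set of admissible jets, and
\begin{equation}\label{eq:close}
 |Jv-Jv^0|\le C\delta^{1/2}e^{-\eta t}.
\end{equation}
\end{proposition}

\begin{proof}
We begin with a product estimate. Let $\mathcal H$ be $\Phi'$ or $\Psi'$, and
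let $U,V$ be jet-valued fields. Assume that $|U|_*\le1$ is so small that the
jets $Jv^0+\theta U$, $0\le\theta\le1$, lie in a fixed compact admissible
set. Then
\begin{equation}\label{eq:product}
 \bigl\|[\mathcal H(Jv^0+U)-\mathcal H(Jv^0)]V\bigr\|_Y
 \le C\bigl(|U|_*\|V\|_Y+\|U\|_Y|V|_*\bigr).
\end{equation}
To see this, write the bracket as
$\int_0^1\mathcal H'(Jv^0+\theta U)U\dd\theta$ and take at most $m$ angular
derivatives of the product in local coordinates. Each term is a bounded
coefficient times one derivative of $V$ and one or more derivatives of $U$,
with order zero allowed. The total order is at most $m=2n-1$, so all factors
but one have order at most $n-1$. Bound these in the supremum norm and the
remaining one in $L^2(\Sphere)$. Squaring and integrating against
$e^{2\eta t}\dd t$ gives \eqref{eq:product}.

We look for $v=v^0+w$ with $w=\mathcal Sf$. Since
$f=\delta w_{tt}+\Phi'(Jv^0)Jw$, equation \eqref{eq:radial} is equivalent to
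$f=\mathcal Nf$, where
\[
 \mathcal Nf=-\bigl[\Phi(Jv^0+Jw)-\Phi'(Jv^0)Jw\bigr]
 -\delta\bigl[v^0_{tt}+\Psi(Jv^0+Jw)\bigr].
\]
We have $\Phi(Jv^0)=0$, $\Psi(0)=0$ and $\eta<\rho$. Hence \eqref{eq:decay}
gives $\|\mathcal N0\|_Y\le C_0\delta$, with $C_0>0$ independent of $\delta$.
On the ball $\|f\|_Y\le2C_0\delta$, estimate \eqref{eq:half} gives
\begin{equation}\label{eq:small}
 \|Jw\|_Y+|Jw|_*\le C\delta^{1/2}.
\end{equation}
For small $\delta$, therefore, $\mathcal N$ is defined on this ball and
\eqref{eq:product} applies.

Take $f_0,f_1$ in the ball, and put $d=\|f_1-f_0\|_Y$,
$U_\theta=J\mathcal S((1-\theta)f_0+\theta f_1)$ and $V=U_1-U_0$. Then
\[
 \mathcal Nf_0-\mathcal Nf_1=\int_0^1\Bigl(
 \bigl[\Phi'(Jv^0+U_\theta)-\Phi'(Jv^0)\bigr]V
 +\delta\,\Psi'(Jv^0+U_\theta)V\Bigr)\dd\theta .
\]
By \eqref{eq:half}, $\|V\|_Y+|V|_*\le C\delta^{-1/2}d$. Together with
\eqref{eq:product} and \eqref{eq:small}, this bounds the second term in $Y$
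by
\[
 \delta\|\Psi'(Jv^0)V\|_Y+C\delta\cdot\delta^{1/2}\cdot\delta^{-1/2}d
 \le C\delta^{1/2}d .
\]
The first term involves only the first three components of $U_\theta$ and
$V$, because $\Phi$ does not depend on $\nabla v_t$. By \eqref{eq:uniform}
these components have $Y$-norms at most $C\delta$ and $Cd$. Applying
\eqref{eq:product} to them bounds the first term by
\[
 C\bigl(\delta^{1/2}\cdot d+\delta\cdot\delta^{-1/2}d\bigr)\le C\delta^{1/2}d .
\]
For small $\delta$ the Lipschitz constant of $\mathcal N$ is thus at most
$\frac12$, and $\mathcal N$ maps the ball into itself. Its fixed point gives
a solution $v$ with the required initial value, and \eqref{eq:small} gives
\eqref{eq:close}.

It remains to prove smoothness. Since $Jv\in C^{0,1/2}_{\rm loc}(Z)$,
equation \eqref{eq:radial} gives the same for $v_{tt}$. Thus
$v\in C^{2,1/2}_{\rm loc}(Z)$. The derivative of $\Phi+\delta\Psi$ with
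respect to $\nabla^2v$ is $a+O(\delta^{1/2})$, and its derivative with
respect to $\nabla v_t$ is $O(\delta)$. The principal symbol of
\eqref{eq:radial} along $v$, at a covector $(\xi,\tau)\ne0$, is therefore at
least $\delta\tau^2-C\delta|\tau||\xi|+\lambda|\xi|^2$. This is positive for
small $\delta$. A $C^{2,1/2}$ solution of a smooth elliptic equation with
smooth Dirichlet data is smooth up to the boundary \cite[\S11]{ADN}, so
$v\in C^\infty(Z)$.
\end{proof}

\section{Proof of Theorem~\ref*{thm:main}}\label{sec:proof}

In this section we return to the exterior domain and check each assertion of
the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\varepsilon_0\in(0,n-k-1)$ so that Proposition~\ref{prop:solution}
applies for $1<p<1+\varepsilon_0$, and let $v$ be the solution it provides.
Since $q$ has a positive lower bound, the radius $r=e^{t+v}$ increases
strictly from $r_\Omega$ to infinity along each ray. Hence \eqref{eq:param}
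is a diffeomorphism from $Z$ onto $\overline E$. Define $u_p=e^{-t/\delta}$.
It solves \eqref{eq:exterior} by Lemma~\ref{lem:radial} and satisfies (P1).
Its gradient is nonzero by \eqref{eq:chain}, and its levels are radial graphs
with $h=\hat h/r\in\Gamma_k$. This gives (P3), and \eqref{eq:flux} gives
(P4). Proposition~\ref{prop:comparison} completes (P2), shows that $u_p$
passes the branch tests, and proves uniqueness.

Let $B_R(x_0)\subset\Omega$. The function $(R/|x-x_0|)^{\alpha_p}$ is a
translate of the solution given by Lemma~\ref{lem:radial} for the constant
$v=\log R$. Its levels are spheres, and it is at most one on
$\partial\Omega$. Proposition~\ref{prop:comparison}, with $\widetilde u=u_p$,
shows that it lies below $u_p$.

For (P5), fix $p$ and let the implied constants depend on it. By
\eqref{eq:decay} and \eqref{eq:close}, $Jv=O(e^{-\eta t})$. Since
$\Phi(0)=\Psi(0)=0$, equation \eqref{eq:radial} gives
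$v_{tt}=O(e^{-\eta t})$ as well. Hence $v$ tends to a constant $v_\infty$,
and $\chi=v-v_\infty$ is $O(e^{-\eta t})$ together with its first two
derivatives on $Z$. As $e^t$ is comparable to $|x|$, applying
\eqref{eq:chain} twice gives $D^j\chi=O(|x|^{-j-\eta})$ for $j=0,1,2$. From
$\log|x|=t+v$ we get
\[
 u_p(x)-\mathsf a_p|x|^{-\alpha_p}
 =\mathsf a_p|x|^{-\alpha_p}\bigl(e^{\alpha_p\chi}-1\bigr),\qquad
 \mathsf a_p=e^{\alpha_pv_\infty},
\]
and (P5) follows.

Finally, $v=v^0$ at $t=0$, so there $W/r=F(h)\Theta=F(h)(1+v^0_t)$. By
\eqref{eq:chain},
\[
 (p-1)|Du_p|=(n-k-p+1)|Dt|=(n-k-p+1)\,F(h)\,\frac{1+v^0_t}{1+v_t}
 \qquad\text{on }\partial\Omega .
\]
The last quotient is $1+O(\delta^{1/2})$ uniformly, by \eqref{eq:close}.
This proves \eqref{eq:limit}.
\end{proof}

\end{document}
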